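\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hD}{\widehat D}
\newcommand{\hF}{\widehat F}
\newcommand{\hV}{\widehat V}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Res}{Res}

\title{Einstein gravity as a conformal gauge theory across conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tractor form of the Einstein equation is regular at conformal infinity, but the first order functional from which Herfray and Scarinci derived it has a pole there. We determine when this pole can be removed. In every even dimension $n\ge4$, and for $\Lambda\neq0$, we construct a polynomial, gauge invariant, first order functional of an unconstrained tractor connection. Its critical points are exactly the almost Einstein structures, including the zero locus of the scale. On Poincar\'e--Einstein manifolds it converges without counterterms and computes the renormalized volume. In dimension four there is a shorter version, built on the rescaled Weyl tensor.

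Both hypotheses are necessary. If $n\ge5$ is odd, or if $n\ge4$ and $\Lambda=0$, we exhibit smooth families of solutions that no Lagrangian equivalent to the Einstein--Hilbert one can describe regularly at infinity.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Almost Einstein manifolds and singular functionals}

Let $M$ be an oriented manifold of dimension $n=p+q\ge4$. In the conformal approach to General Relativity, the physical metric is written $g_+=\sigma^{-2}g$. Here $g$ is a smooth metric of signature $(p,q)$, and the scale $\sigma$ vanishes at infinity. The Einstein equation for $g_+$ comes from the Lagrangian
\begin{equation}\label{EH}
L_{EH}=\big(\tfrac12R^{g_+}-\Lambda\big)\,dv_{g_+}.
\end{equation}
In tractor language \cite{BEG,Gover}, it becomes a system for a tractor connection $D$ and a tractor $I$:
\begin{equation}\label{AE}
D\ \text{is normal},\qquad DI=0,\qquad |I|^2=\kappa:=-\frac{2\Lambda}{(n-1)(n-2)}.
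\end{equation}
The scale is one component of $I$. Like Friedrich's conformal field equations \cite{Friedrich}, the system \eqref{AE} makes sense where $\sigma=0$. Its solutions with $I\neq0$ are the \emph{almost Einstein structures}.

Herfray and Scarinci \cite{HS} derived \eqref{AE} from a first order functional which is invariant under the parabolic subgroup $P\subset SO(p+1,q+1)$ and needs no constraint on the connection. Their Lagrangian, however, carries a factor $\sigma^{1-n}$ and is defined only where $\sigma\ne0$. On solutions it is a multiple of $dv_{g_+}$, so for $\Lambda\neq0$ it diverges on conformally compact manifolds. The equations thus extend to infinity, while the variational principle does not.

Two remedies for the divergence are known when $n$ is even and $\Lambda\ne0$. The first adds the Euler density to \eqref{EH} \cite{MM,ACOTZ}. This keeps the Einstein equation, but the Lagrangian is still singular at $\sigma=0$ for general smooth $(g,\sigma)$. The second replaces \eqref{EH} by a conformal gravity action. This was done in dimensions four \cite{Maldacena}, six \cite{AAO} and eight \cite{AABOR}, and corresponding formulas for the renormalized volume hold in all even dimensions \cite{CFG,CKLTY}. These Lagrangians are regular, but their field equations have order $n$ and admit many solutions that are not conformally Einstein. The first order action of \cite{ADGR} also describes conformal gravity. We know of no earlier functional that is regular at $\sigma=0$ and has only the solutions of \eqref{AE} as critical points.

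\subsection{A first look at the regular functional in dimension four}

Let $X$ be the position tractor, so that $\sigma=X\cdot I$, and let $F$ be the curvature of $D$. Let $B$ be a $2$-form with two skew tractor indices. Consider
\begin{equation}\label{S4}
S_4=\int_M\epsilon_{IJKLMN}X^II^J\Big(B^{KL}\wedge F^{MN}-\tfrac12\sigma\,B^{KL}\wedge B^{MN}\Big)+L_I,
\end{equation}
where
\begin{equation}\label{LI}
L_I=C_I\wedge\big(DI^I-\beta I^I\big)+\Xi\,\big(|I|^2-\kappa\big).
\end{equation}
In dimension $n$, the auxiliary fields $C$, $\beta$ and $\Xi$ are forms of degree $n-1$, $1$ and $n$.

Every term of \eqref{S4} is polynomial. The equation for $B$ reads $\sigma B=F$ modulo $X$ and $I$, so $B$ is Friedrich's rescaled Weyl tensor. Eliminating $B$ where $\sigma\ne0$ gives the MacDowell--Mansouri action \cite{MM} in the form of Stelle and West \cite{SW}. Thus \eqref{S4} is a relative of the $BF$ formulation \cite{FS}, with the scale as a field-dependent coupling that is allowed to vanish. This works because in dimension four the Weyl tensor vanishes at infinity. In higher dimensions it does not, and another construction is needed.

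\subsection{Regular first order tractor functionals}

Our first result covers all even dimensions and all signatures.

\begin{theorem}\label{main1}
Let $n\ge4$ be even and $\Lambda\ne0$. Let $S$ be the functional \eqref{S} of a non-degenerate tractor connection $D$, a tractor $I$, a tractor frame $Y$ and finitely many auxiliary fields.
\begin{enumerate}
\item Its Lagrangian is $P$-invariant and polynomial, and its field equations are of first order. No condition is placed on $\sigma$.
\item Its critical points correspond bijectively to the triples $(D,I,Y)$ in which $(D,I)$ solves \eqref{AE} on all of $M$ and $Y$ is arbitrary.
\item On a Poincar\'e--Einstein manifold, with $Y$ the frame of a totally geodesic compactification, $S$ is a universal non-zero multiple of the renormalized volume.
\end{enumerate}
\end{theorem}

To state the converse, let the fields $\Phi$ be sections of any fibre bundle over $M$, and suppose that the value of $\Phi$ at a point smoothly determines $g$ and $\sigma$ there. No covariance is assumed. Given a Lagrangian $L$, call a local expression \emph{meromorphic} if it is a polynomial in $\sigma^{-1}$ whose coefficients are smooth functions of a finite jet of $\Phi$. These coefficients need only be defined near the jets of critical points, including those with $\sigma=0$. Call $L$ \emph{regular} if:
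\begin{itemize}
\item[(R1)] $L$ is a smooth function of a finite jet of $\Phi$, whatever the value of $\sigma$;
\item[(R2)] where $\sigma>0$, and near the jets of critical points,
\begin{equation}\label{equiv}
L=c'L_{EH}+dJ+\textstyle\sum_i a_i\cdot b_i ,
\end{equation}
where $c'\neq0$ is constant, $J,a_i,b_i$ are meromorphic, and the $a_i,b_i$ vanish on critical points.
\end{itemize}
Condition (R2) says that $L$ is equivalent to $L_{EH}$. It is the form that $L$ takes when the extra fields are auxiliary and can be eliminated by dividing by $\sigma$. A smooth family of almost Einstein structures, with parameters in a ball, is \emph{realized} by $L$ if it lifts to a smooth family of critical points. The lift may rescale $(g,\sigma)$ to $(\lambda^2g,\lambda\sigma)$ with $\lambda>0$ smooth.

\begin{theorem}\label{main2}
Let $n\ge4$, and suppose that $\R^{p,q}$ contains a non-zero vector of squared norm $\kappa$. Then every smooth family of almost Einstein structures is realized by some regular Lagrangian if and only if $n$ is even and $\Lambda\ne0$.
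\end{theorem}

The hypothesis on the signature only says that infinity can be a hypersurface. It always holds when $pq\neq0$.

The construction uses several known ideas. The logarithmic term of the $(n+1)$-dimensional Einstein action is a conformal gravity action \cite{HSk,GH}; see \cite{AD} for a Chern--Simons version, and \cite{Metsaev} for conformal gravity with auxiliary fields. We write this term in Cartan--Palatini form, using the ambient description of tractors \cite{CG} and a Weyl covariant Fefferman--Graham gauge as in \cite{CL}. The new step is to fix its auxiliary fields by a polynomial constraint, which makes the $(n+1)$-dimensional geometry invariant along $I$. This turns conformal gravity into Einstein gravity, off shell, without dividing by $\sigma$. The obstruction in Theorem \ref{main2} is a logarithmic divergence of the symplectic form. Such divergences are studied in \cite{CM,FHR,FR}; see also \cite{DGM} for a general treatment of asymptotic boundaries.

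\section{A review of tractor geometry}

\subsection{Tractor bundles and tractor connections}

As in \cite{HS}, we fix an abstract oriented tractor bundle $\cT\to M$ of rank $n+2$. It has a metric of signature $(p+1,q+1)$ and a nowhere vanishing null section $X$ of $\cT\otimes\cL$, where $\cL$ is the scale bundle. We compute in a trivialization of $\cL$. A change of trivialization multiplies a quantity of weight $j$ by $\lambda^j$, and $X$ has weight $1$.

A \emph{tractor frame} is a null tractor $Y$ with $X\cdot Y=1$. Frames form an affine space, on which $P$-gauge transformations act transitively. Let $Z_a$ be an orthonormal basis of the orthogonal complement of $X$ and $Y$. We write a tractor as $I=\sigma Y+\mu^aZ_a+\rho X$, and a metric connection as
\begin{equation}\label{comp}
DX=\theta^aZ_a+\tau X,\qquad DY=\xi^aZ_a-\tau Y,\qquad DZ_b=\omega^a{}_bZ_a-\xi_bX-\theta_bY .
\end{equation}
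The connection is \emph{non-degenerate} if $\theta$ is a coframe, and then $g=\theta_a\theta^a$. We identify $\mathfrak{so}(\cT)$ with $\Lambda^2\cT$. The $\xi$-component of a connection takes values in $\mathfrak p_+:=X\wedge X^\perp$. If $R$ is the curvature of $\omega$, then
\begin{equation}\label{Fab}
F^{ab}=R^{ab}-\theta^a\wedge\xi^b-\xi^a\wedge\theta^b .
\end{equation}
The connection is \emph{normal} if $FX=0$ and $F^{ab}$ is Ricci free. Up to gauge, normal connections correspond to conformal structures, and $F^{ab}$ is then the Weyl tensor \cite{BEG,HS}.

We write $\br{\cdots}$ for contraction with the volume form of $\cT$. A tractor fills one slot, a bivector fills two, and forms are multiplied in the order written. Tractor-valued $1$-forms commute inside the bracket. Orientations are chosen so that $\br{XY\theta^n}=n!\,dv_g$. Functionals are always varied with compact support in the interior of $M$.

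\subsection{Parallel tractors and the Cartan--Palatini form}

Until the end of Section \ref{sec3}, we assume $n=2m\geq 4$ and $\kappa\ne0$. Suppose $DI=0$ and $|I|^2=\kappa$. On $U=\{\sigma\ne0\}$ set
\begin{equation}\label{LCP}
V=\frac X\sigma-\frac I\kappa,\qquad
L_{CP}=\br{VIF(DV)^{n-2}}-\frac{2\kappa}n\br{VI(DV)^n}.
\end{equation}
Note that $V\cdot I=0$ and $|V|^2=-1/\kappa$.

\begin{lemma}\label{lemCP}
The set $U$ is dense, and $d\sigma\neq0$ on its complement. On $U$, the form $L_{CP}$ is the Cartan--Palatini Lagrangian for $g_+$, and it equals $2(n-2)!\,L_{EH}$ when the torsion vanishes. It is stationary among connections preserving $I$ if and only if $D$ is normal.
\end{lemma}

\begin{proof}
We have $d\sigma=I\cdot DX=\mu_a\theta^a+\tau\sigma$. Where $\sigma=0$ we have $|\mu|^2=\kappa\ne0$, so $d\sigma\ne0$.

On $U$ we may assume $\sigma>0$, since $L_{CP}$ is even in $I$. Choose the trivialization with $\sigma=1$ and the frame $Y=I-\frac\kappa2X$. Then $DI=0$ means $\tau=0$ and $\xi=-\frac\kappa2\theta$, while $\theta$ and $\omega$ are free. Hence $FX$ is the torsion, $F^{ab}=R^{ab}+\kappa\,\theta^a\wedge\theta^b$, and
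\[
L_{CP}=\br{XYR\,\theta^{n-2}}+\kappa\tfrac{n-2}n\br{XY\theta^n}.
\]
This is the Cartan--Palatini form. Its field equations say that the torsion vanishes and that $\Ric^{g_+}=-\kappa(n-1)g_+$. Together they are normality.
\end{proof}

\subsection{Formal families of tractor connections}

Let $u$ be a formal variable of weight $2$, and let $N$ be the formal neighbourhood of $M$ in the total space of $\cL^2$. Forms on $N$ have coefficients that are formal Laurent series in $u$. The \emph{residue} of an $(n+1)$-form $du\wedge a(u)$ is the coefficient of $u^{-1}$ in $a$. It does not depend on the trivialization of $\cL$, and the residue of an exact form is exact.

Take a non-degenerate $D$, a frame $Y$, and $\Lambda^2\cT$-valued $1$-forms $A_j$ of weight $-2j$. Set
\[
D_u=D+A,\qquad A=\sum_{j\ge1}u^jA_j,\qquad W=X+uY,\qquad |W|^2=2u .
\]
Let $\hD$ be the connection on $N$ that equals $D_u$ along $M$ and $\partial_u$ along $u$. From now on $\theta,\omega,\xi,\tau$ are the components \eqref{comp} of $D_u$. A subscript $j$ denotes the coefficient of $u^j$, and a dot denotes $\partial_u$. Then
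\begin{align}
\hD W&=e^aZ_a+\tau W+\nu Y, & e&=\theta+u\xi,\qquad \nu=du-2u\tau,\label{DW}\\
\hF&=F_u+du\wedge\dot A=F^h+\nu\wedge\dot A, & F^h&=F_u+2u\,\tau\wedge\dot A .\label{Fh}
\end{align}
The kernel of $\nu$ does not depend on the trivialization, and we call it horizontal.

By \eqref{DW}, each tractor $T$ determines a unique vector field $K_T$ on $N$ with $\hD_{K_T}W\equiv T$ modulo $W$. With dual bases $T_\alpha,T^\alpha$ of $\cT$, the \emph{ambient equations} are
\begin{equation}\label{amb}
\hF W=0,\qquad \Ric\hF(T):=\sum_\alpha\hF(K_{T_\alpha},K_T)\,T^\alpha=0 .
\end{equation}
They say that the metric $|\hD(tW)|^2$ on $\R_+\times N$ has Levi-Civita connection $\hD$ and is Ricci flat. We need the following first order form of the Fefferman--Graham recursion \cite{FG}.

\begin{lemma}\label{lemFG}
If \eqref{amb} holds, then $A_1,\dots,A_{m-2}$ and the class of $A_{m-1}$ modulo $\mathfrak p_+$ are given by universal smooth functions of finite jets of $(D,Y)$.
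\end{lemma}

\begin{proof}
The $du$-component of $\hF W=0$ is $\dot AW=0$, that is, $\dot\tau=0$ and $\dot\theta=-u\dot\xi$. So $\tau_j=0$ and $j\theta_j=-(j-1)\xi_{j-1}$ for $j\ge1$.

The $Z$-component of $F_uW=0$ is $de+\omega\wedge e=\tau\wedge(\theta-u\xi)$. At order $u^j$ it gives $\omega_j\wedge\theta_0$ in terms of $\tau_0,\theta_{\le j},\xi_{<j},\omega_{<j}$. Since $\theta_0$ is a coframe, this determines $\omega_j$.

Let $\partial_a$ be dual to $e^a$. Then $K_{Z_a}$ is the horizontal lift of $\partial_a$, while $K_Y=\partial_u$ and $K_X=-u\partial_u$. Using $\hF X=-u\hF Y$, the $Z_b$-component of $\Ric\hF(Z_c)=0$ becomes
\[
(F^h)^{ba}(\partial_a,\partial_c)-2u\,\dot\xi^b(\partial_c)=0 .
\]
View $\xi_j$ as an endomorphism by means of $\theta_0$. By \eqref{Fab}, the coefficient of $u^j$ in this equation gives
\[
(n-2-2j)\,\xi_j+(\operatorname{tr}\xi_j)\,\mathrm{id}
\]
in terms of $\tau_0,\theta_{\le j},\omega_{\le j},\xi_{<j}$ and their derivatives. This determines $\xi_j$ for $j\le m-2$. By induction we obtain all of these $\xi_j$, together with $\theta_j$ and $\omega_j$ for $j\le m-1$.
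\end{proof}

\section{Regular tractor functionals}\label{sec3}

\subsection{Gauge invariant Lagrangians}

Consider on $N$ the $(n+1)$-form
\begin{equation}\label{Lhat}
\hL=u^{-m}\br{W\hF(\hD W)^{n-1}}+\frac{u^{-m-1}}{n+1}\br{W(\hD W)^{n+1}},
\qquad L_0:=\Res\hL .
\end{equation}
It is unchanged under $W\mapsto fW$, $u\mapsto f^2u$, for any invertible function $f$. Hence $L_0$ does not depend on the trivialization of $\cL$, and it is $P$-invariant.

Up to a factor $2^m$, the form $\hL$ is the $(n+1)$-dimensional Cartan--Palatini Lagrangian of the unit tractor $W/\sqrt{2u}$. One integration by parts gives its variation at fixed $W$:
\begin{equation}\label{varL}
\delta\hL=(n-1)u^{-m}\Big(\br{W\hF\,(\delta\hD\,W)(\hD W)^{n-2}}+\br{W\,\delta\hD\,(\hF W)(\hD W)^{n-2}}\Big)+\text{exact}.
\end{equation}
These are the usual Einstein and torsion terms, and both vanish when \eqref{amb} holds.

Put $E=D_uW$, so that $\hD W=E+Y\,du$. Writing $[u^m]$ for the coefficient of $u^m$, we get
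\begin{equation}\label{L0}
L_0=[u^m]\Big(\br{XYE^n}+u\br{W\dot AE^{n-1}}+(n-1)\,u\br{XYF_uE^{n-2}}\Big).
\end{equation}

\begin{lemma}\label{lemtrunc}
The form $L_0$ depends only on $D$, $Y$, $A_1,\dots,A_{m-2}$ and the class of $A_{m-1}$ modulo $\mathfrak p_+$.
\end{lemma}

\begin{proof}
The $A_j$ with $j>m$ do not occur in \eqref{L0}. The fields $A_m$ and $\xi_{m-1}$ occur linearly, multiplied only by terms of order zero in $u$. Inside a bracket, $A_j$ stands for $2\theta_jY+2\xi_jX+2\tau_jXY+\omega_j$.

Of $A_m$, only $\theta_m$ contributes. The three terms of \eqref{L0} give $n$, $-2m$ and $0$ times $\br{XY\theta_m\theta_0^{n-1}}$, and the sum is zero. For $\xi_{m-1}$ we use \eqref{Fab} in the third term. The three terms give $n$, $2(m-1)$ and $-2(n-1)$ times $\br{XY\xi_{m-1}\theta_0^{n-1}}$, and the sum is again zero.
\end{proof}

\subsection{A simple example in dimension four}

The field $B$ in \eqref{S4} has weight $-1$. It enters only through its image in $\Lambda^2(\cT/\mathrm{span}(X,I))$, and we identify fields $B$ with the same image. When $|I|^2=\kappa$, the quotient $\cT/\mathrm{span}(X,I)$ has rank four everywhere, including where $\sigma=0$.

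\begin{theorem}
Let $n=4$ and $\Lambda\ne0$. The critical points of $S_4$ correspond bijectively to the solutions of \eqref{AE}. At a critical point, $B$ is the Weyl tensor divided by $\sigma$, and $C$, $\beta$, $\Xi$ vanish.
\end{theorem}

\begin{proof}
Varying $\Xi$ and $C$ gives $|I|^2=\kappa$ and $DI=\beta I$. Then $0=d|I|^2=2\kappa\beta$, so $\beta=0$ and $DI=0$. Varying $B$ gives $\sigma B\equiv F$ modulo $X$ and $I$. On $U$, the first term of \eqref{S4} equals
\begin{equation}\label{square}
\tfrac1{2\sigma}\br{XIFF}-\tfrac\sigma2\br{XI(B-\sigma^{-1}F)^2}.
\end{equation}
When $DI=0$, the gauge used in Lemma \ref{lemCP} gives
\[
\tfrac1{2\sigma}\br{XIFF}=\kappa L_{CP}+\tfrac12\br{XYRR}.
\]
The last term is the Euler form, whose variation is exact. Varying $D$ among connections preserving $I$ therefore shows that $D$ is normal on $U$. By density it is normal on $M$.

At any solution of \eqref{AE} with $\sigma B\equiv F$, the form \eqref{square} is stationary on $U$ under all variations. Indeed, its second term vanishes to second order. For its first term there are four kinds of variation.
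\begin{itemize}
\item Variations of $D$ preserving $I$ are covered by Lemma \ref{lemCP}.
\item A variation $\delta D=\gamma\otimes I-I\otimes\gamma$ changes $F$ by a term containing $I$, which the bracket kills.
\item Rescaling $I$ leaves the term unchanged.
\item On $U$, a variation of $I$ with fixed norm is equivalent, by a gauge transformation, to a variation of $D$.
\end{itemize}
The variations of $|I|^2$ and $DI-\beta I$ are arbitrary. So the remaining field equations on $U$ are equivalent to $C=\Xi=0$, and by density these hold on $M$.

Conversely, let $(D,I)$ solve \eqref{AE}. Where $\sigma=0$, the identities $FI=FX=0$ give $F^{ab}\mu_b=0$, with $\mu$ non-null. So $F^{ab}$ is an algebraic Weyl tensor on the three-dimensional space $\mu^\perp$, and it vanishes. Since $d\sigma\ne0$ there, $B=\sigma^{-1}F^{ab}Z_a\otimes Z_b$ is smooth on $M$. With $C=\beta=\Xi=0$, the field equations hold on $U$, and hence on $M$.
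\end{proof}

\subsection{First order functionals in every even dimension}

Introduce a series $k=\sum_j u^jk_j$ of vector fields on $M$, of total weight $-1$, and define
\begin{equation}\label{GH}
G^a=e^a(k)-\mu^a,\qquad H=(\sigma-u\rho)\dot A+\iota_kF^h .
\end{equation}
Our functional is
\begin{equation}\label{S}
S=\int_ML,\qquad L=L_0+L_I+\sum_{j=0}^{m-2}\Big(\Upsilon_j\cdot G_j+\Pi_j\wedge H_j\Big).
\end{equation}
The independent fields are:
\begin{itemize}
\item $D$, $I$, $Y$, and the fields $C,\beta,\Xi$ of \eqref{LI};
\item $A_1,\dots,A_{m-2}$, the class of $A_{m-1}$ modulo $\mathfrak p_+$, and $k_0,\dots,k_{m-2}$;
\item $n$-forms $\Upsilon_j$ and $(n-1)$-forms $\Pi_j$, with values and weights dual to those of $G_j$ and $H_j$.
\end{itemize}
The last multiplier $\Pi_{m-2}$ takes values in the annihilator of $\mathfrak p_+$. We have
\begin{equation}\label{triang}
\begin{aligned}
G_j&=\theta_0(k_j)+\text{terms in }k_{<j},\,A_{\le j},\\
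H_j&=(j+1)\,\sigma A_{j+1}+\text{terms in }k_{\le j},\,A_{\le j}.
\end{aligned}
\end{equation}
Together with Lemma \ref{lemtrunc}, this shows that $L$ depends only on the listed fields.

The Lagrangian $L$ is $P$-invariant, and it is polynomial in the fields and their first derivatives (using affine coordinates for $Y$). The term $L_0$ is an exterior polynomial in the fields and their exterior derivatives. The other terms are affine in first derivatives. So the field equations are of first order, which proves Theorem \ref{main1}(1).

The constraints \eqref{GH} have the following effect.

\begin{proposition}\label{propred}
Suppose $DI=0$ and $|I|^2=\kappa$, and work on $U$.
\begin{enumerate}
\item The equations $G=H=0$ have a unique formal solution $(k,A)$. Its coefficients are local expressions, polynomial in $\sigma^{-1}$. The constraints in \eqref{S} determine exactly those coefficients that are fields of $S$.
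\item On this solution,
\begin{equation}\label{red}
L_0=c\,L_{CP}+dJ,\qquad c=\frac{(n-1)!!}{(m-1)!}\,(-\kappa)^{m-1}\ne0,
\end{equation}
where $J$ is local and polynomial in $\sigma^{-1}$.
\item If $D$ is normal, this solution satisfies the ambient equations \eqref{amb}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{triang}, we can solve successively for $k_0,A_1,k_1,A_2,\dots$.

(2) Write $I=\mu^aZ_a+(\sigma-u\rho)Y+\rho W$. By \eqref{DW} and $G=0$, the vector field $K=K_I$ is the horizontal lift of $k$ plus $(\sigma-u\rho)\partial_u$. By \eqref{Fh},
\[
\iota_K\hF=H-\nu\,\dot A(k),\qquad \iota_kH=(\sigma-u\rho)\dot A(k).
\]
So $H=0$ implies $\iota_K\hF=0$.

Since $K(u)=\sigma+O(u)$ is invertible, $K$ is transverse to $M$. Its formal flow defines a retraction $\pi:N\to M$. Parallel transport along $K$ identifies the tractor bundle over $N$ with $\pi^*\cT$, and $\iota_K\hF=0$ gives $\hD=\pi^*D$. The section $\pi^*I$ is $\hD$-parallel, so it is independent of $u$ and equals $I$.

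Define $w=\sigma+O(u)$, $\hV$ and $r$ by
\[
w^2=(W\cdot I)^2-2\kappa u,\qquad \hV=\frac1w\Big(W-\frac{W\cdot I}\kappa I\Big),\qquad r=\frac u{w^2}.
\]
Then $\hV\cdot I=0$, $|\hV|^2=-1/\kappa$ and $\hV|_{u=0}=V$. The derivative $\hD_K\hV$ lies in the non-degenerate plane spanned by $I$ and $\hV$, and it is orthogonal to both. So it vanishes, and $\hV=\pi^*V$. Moreover
\[
W/w=\hV+fI/\kappa,\qquad f=(1+2\kappa r)^{1/2},\qquad df/\kappa=dr/f .
\]

By scale invariance, we may replace $(W,u)$ by $(W/w,r)$ in \eqref{Lhat}. The objects $\hV$, $\hD\hV$ and $\hF$ are all orthogonal to $I$, so a non-zero bracket must contain $I$ exactly once. The terms with $I$ in the first slot are multiples of $(n+1)$-forms pulled back from $M$, and they vanish. The other terms give
\begin{equation}\label{warp}
\hL=\frac{dr}f\wedge\pi^*\Big((n-1)\,r^{-m}\br{VIF(DV)^{n-2}}+r^{-m-1}\br{VI(DV)^n}\Big).
\end{equation}

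Let $\alpha$ be an $n$-form on $M$. Then $\pi^*\alpha$ is closed, so $r^jdr\wedge\pi^*\alpha$ is exact for $j\ne-1$. Also $dr/r=du/u-2\,dw/w$, so $r^{-1}dr\wedge\pi^*\alpha$ has residue $\alpha$. Now expand
\[
\frac1f=\sum_jc_jr^j,\qquad c_j=\frac{(2j-1)!!}{j!}(-\kappa)^j,\qquad c_m=-\frac{2\kappa}n(n-1)\,c_{m-1}.
\]
Comparing \eqref{warp} with \eqref{LCP} gives \eqref{red}, with $c=(n-1)c_{m-1}$. All the series used have coefficients that are local and polynomial in $\sigma^{-1}$, so the same holds for $J$.

(3) If $D$ is normal, then $\hF=\pi^*F$ annihilates $I$ and $\hV$, and hence $W$. For $T$ in the span of $I$ and $\hV$, the field $K_T$ is a multiple of $K$, so it contributes nothing to $\Ric\hF$. Modulo this span, $\hD W\equiv w\,\pi^*DV$. Hence $\Ric\hF$ is $w^{-2}$ times the pull-back of the Ricci contraction of $F$ with respect to $DV$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
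Take a critical point. As in dimension four, varying $\Xi$ and $C$ gives $|I|^2=\kappa$, $\beta=0$ and $DI=0$. Varying $\Upsilon_j$ and $\Pi_j$ gives the remaining constraints. By Lemma \ref{lemCP}, $U$ is dense.

\emph{Normality.} Vary $D$ with support in $U$, among connections preserving $I$. Let the $k_j$ and $A_j$ follow the solution of Proposition \ref{propred}(1). The constraints hold along this variation, so $\delta S=c\,\delta\int L_{CP}$. By Lemma \ref{lemCP}, $D$ is normal on $U$, and hence on $M$.

\emph{Multipliers.} By Proposition \ref{propred}(3) and \eqref{varL}, $\int L_0$ is stationary on $U$ under all variations of $D$ and the $A_j$. It is also stationary under variations of $Y$, since a gauge transformation converts these into variations of $D$ and the $A_j$. The remaining field equations therefore say that the multipliers $(\Xi,C,\Upsilon_j,\Pi_j)$ annihilate all variations of
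\[
|I|^2-\kappa,\quad DI-\beta I,\quad G_0,\ H_0,\ \dots,\ G_{m-2},\ H_{m-2},
\]
with $H_{m-2}$ taken modulo $\mathfrak p_+$. On $U$ these variations can be prescribed arbitrarily, with compact support. To do so, vary in turn the length of $I$, the pair $(D,\beta)$, and then $k_0,A_1,\dots,k_{m-2},A_{m-1}$, using \eqref{triang}. So the multipliers vanish on $U$, and hence on $M$. By Proposition \ref{propred}(1) and density, the critical point is determined by $(D,I,Y)$.

\emph{Existence.} Let $(D,I)$ solve \eqref{AE}, and let $Y$ be any frame. On $U$, the solution of $G=H=0$ satisfies \eqref{amb}. By Lemma \ref{lemFG}, the fields $A_1,\dots,A_{m-2}$ and $A_{m-1}\bmod\mathfrak p_+$ agree on $U$ with expressions in $(D,Y)$ that do not involve $\sigma$. So they extend smoothly to $M$. The same is then true of $k_0,\dots,k_{m-2}$, by $G=0$. Set $\beta$ and all the multipliers to zero. The constraints hold and $\int L_0$ is stationary on $U$, so all field equations hold on $U$. They are polynomial, so they hold on $M$.
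\end{proof}

The constraints themselves produce a pole in $A_{m-1}$ only along $\mathfrak p_+$, and Lemma \ref{lemtrunc} removes exactly that component from the Lagrangian.

The frame $Y$ is undetermined and has no effect on $(D,I)$. No natural condition could fix it at infinity. Indeed, at a point of the flat model with $\sigma=0$, the transformations $\exp(X\wedge T)$ with $T\perp X,I$ preserve $I$ and move every frame.

\subsection{Equivalent functionals and values on critical points}

\begin{proposition}\label{propreg}
The Lagrangian \eqref{S} is regular, with $c'=2c\,(n-2)!$.
\end{proposition}

\begin{proof}
Condition (R1) is clear. Write $L_1\approx L_2$ if the difference has the form $dJ+\sum a_i\cdot b_i$ allowed in (R2). Both the multipliers and the constraints vanish on critical points, so $L\approx L_0$.

Suppose that a Lagrangian $L_1$ is stationary at the critical points of $S$, and that a local substitution $\Phi\mapsto\Phi'$ fixes these critical points. Taylor's formula and integration by parts then give $L_1(\Phi)\approx L_1(\Phi')$, provided the expressions involved are meromorphic. We apply this three times.

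First, in $L_0$ we substitute
\[
I'=(\kappa/|I|^2)^{1/2}I,\qquad D'=D-\kappa^{-1}(DI'\otimes I'-I'\otimes DI'),
\]
so that $D'I'=0$, and we take the $A_j'$ from Proposition \ref{propred}(1). This gives $L\approx c\,L_{CP}(D',I')$. Second, in $L_{CP}$ we replace the spin connection by the torsion-free one. This gives $L\approx c'L_{EH}[g_+']$, where $g'_+$ is the physical metric of $(D',I')$. Third, we replace $g'_+$ by $g_+$.

In the first two steps, the Lagrangian is polynomial in the substituted fields and the substitution is meromorphic. In the third, $\sigma^2(g_+'-g_+)$ is smooth and vanishes on critical points. So all the expressions are meromorphic.
\end{proof}

Away from $\sigma=0$, therefore, $S$ describes the same theory as the functionals of \cite{HS}. It differs from them in extending to infinity, and in its value there.

Recall that an ambient metric in normal form is $2u\,dt^2+2t\,dt\,du+t^2g_u$ with $g_0=g$. For a Ricci flat one, the coefficient $v_m(g)=[u^m](dv_{g_u}/dv_g)$ is a local invariant of $g$ \cite{FG}. The \emph{frame of a metric} $g$ in the conformal class is the frame for which $\tau_0=0$ in the trivialization defined by $g$.

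\begin{corollary}
At a critical point where $Y$ is the frame of $g$, we have $L=n!\,v_m(g)\,dv_g$. In particular, let $g_+$ be a Riemannian metric with $\Ric^{g_+}=-(n-1)g_+$. Suppose that $g=\sigma^2g_+$ is a smooth compactification with totally geodesic boundary. Then
\[
S=(-1)^m\,\frac{n!\,(n-1)!!}{m!}\;\mathrm{Vol}_{\rm ren}(g_+).
\]
\end{corollary}

\begin{proof}
At a critical point $L=L_0$. On $U$, the first term of \eqref{Lhat} vanishes for the full formal solution, by \eqref{amb}. So $L=[u^m]\br{XYe^n}$. Here $\tau=0$ to all orders, so by \eqref{DW} the Ricci flat metric $|\hD(tW)|^2$ is in normal form with $g_u=e_ae^a$. This proves the first claim on $U$, and by continuity on $M$.

For such a compactification, Theorem 1.1 of \cite{CFG} states that
\[
\mathrm{Vol}_{\rm ren}(g_+)=\frac{2^n(m!)^2}{n!}\int_M(-2)^{-m}v_m(g)\,dv_g .
\]
The second claim follows.
\end{proof}

This completes the proof of Theorem \ref{main1}.

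\section{Odd dimensions and vanishing cosmological constant}

We now prove Theorem \ref{main2}. Suppose first that $n$ is even and $\Lambda\ne0$. The tractor bundles of a smooth family over a ball can be smoothly identified with one fixed $\cT$. Choose any frame $Y$. The auxiliary fields constructed above depend smoothly on $(D,I,Y)$, so the family is realized by \eqref{S}. This Lagrangian is regular by Proposition \ref{propreg}. It remains to treat the other cases.

\subsection{A residue obstruction}

Let $M$ be the product of $\{|z|<\frac12\}\times\{|y|<1\}$ with a torus having coordinates $x_1,\dots,x_{n-2}$. We use families of almost Einstein structures with small parameters $(s,t)$. In each, $\sigma$ is $z$ times a positive function, and the physical metric has the form
\begin{equation}\label{ansatz}
g_+=\check g+e^{2a}\big(\varepsilon_1e^{2\varphi}dx_1^2+\varepsilon_2e^{-2\varphi}dx_2^2\big),\qquad \varphi=s+t\psi+O(t^2).
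\end{equation}
Here $\varepsilon_i=\pm1$, and $\check g$ is a metric in the other $n-2$ coordinates. All coefficients depend only on $(z,y)$, and $s$ occurs only as the additive constant in $\varphi$.

For any metric of this shape, the scalar curvature is $R|_{\varphi=0}-2|d\varphi|^2$ and the volume form does not depend on $\varphi$. Hence
\begin{equation}\label{EHphi}
L_{EH}=L_{EH}\big|_{\varphi=0}-|d\varphi|^2\,dv_{g_+}.
\end{equation}

Consider $n$-forms on $z>0$ that have compact support in $y$ and become smooth at $z=0$ after multiplication by a power of $z$. For such a form, let $\mathcal R$ be the coefficient of $dz/z$, integrated over $y$ and the torus. Then $\mathcal R$ vanishes on forms that are smooth at $z=0$. It also vanishes on $dJ$, for any $(n-1)$-form $J$ of the same kind.

Fix a smooth function $\chi_1(y)$ that rises from $0$ to $1$, with $d\chi_1$ supported in $(-\frac12,0)$.

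\begin{lemma}\label{lemres}
If a regular Lagrangian realizes the family \eqref{ansatz}, then
\[
\mathcal R\big(g_+^{-1}(d\chi_1,d\psi)\,dv_{g_+}\big)=0\qquad\text{at }s=t=0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi_{s,t}$ be the family of critical points. Choose $\chi_2(y)$ falling from $1$ to $0$, with $d\chi_2$ supported in $(0,\frac12)$. Define off-shell fields by
\[
\Phi^{s,t}(z,y,x)=\Phi_{s\chi_1(y),\,t\chi_2(y)}(z,y,x).
\]
Evaluate \eqref{equiv} on these fields and apply $\partial_s\partial_t$ at $s=t=0$. The fields do not depend on $s$ for $y<-\frac12$, nor on $t$ for $y>\frac12$. So each term, and also $\partial_s\partial_tJ$, has compact support in $y$. Each has at most a pole at $z=0$, so we may apply $\mathcal R$.

The term $L$ contributes nothing, by (R1), and neither does $dJ$.

Near any point, one of $\chi_1,\chi_2$ is constant. If $\chi_1$ is constant, then $\Phi^{s,0}$ agrees there with a critical point for every $s$. So $a_i$ and $b_i$ vanish at $t=0$, and $\partial_t(a_i\cdot b_i)=0$ at $t=0$ for every $s$. If $\chi_2$ is constant, the same argument applies with $s$ and $t$ exchanged. Thus the quadratic terms contribute nothing.

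It follows that $\mathcal R(\partial_s\partial_tL_{EH})=0$. The physical metric of $\Phi^{s,t}$ still has the shape \eqref{ansatz}, and $\chi_2=1$ near the support of $d\chi_1$. So \eqref{EHphi} gives
\[
\partial_s\partial_tL_{EH}\big|_{s=t=0}=-2\,g_+^{-1}(d\chi_1,d\psi)\,dv_{g_+}.\qedhere
\]
\end{proof}

\subsection{Two families of solutions}

\subsubsection*{The case $\Lambda=0$}
The hypothesis of Theorem \ref{main2} makes the signature indefinite. Take the plane waves
\[
g=2\,dz\,dy+\varepsilon_1e^{2\varphi}dx_1^2+\varepsilon_2e^{-2\varphi}dx_2^2+\sum_{i\ge3}\varepsilon_i\,dx_i^2,\qquad \varphi=s+tz^{n-2}.
\]
Their Ricci tensor is $-2\varphi'^2dz^2$. A function $\sigma(z)$ has Hessian $\sigma''dz^2$ and null gradient. So $\sigma^{-2}g$ is Ricci flat when
\[
(n-2)\,\sigma''=2\varphi'^2\sigma .
\]
Choose the solution with $\sigma(0)=0$ and $\sigma'(0)=1$. This gives a smooth almost Einstein family of the form \eqref{ansatz}. At $t=0$ we have $\sigma=z$ and $\psi=z^{n-2}$, so
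\[
g_+^{-1}(d\chi_1,d\psi)\,dv_{g_+}=(n-2)\,\chi_1'(y)\,\frac{dz}z\,dy\,dx .
\]
Its residue is not zero. By Lemma \ref{lemres}, no regular Lagrangian realizes this family.

\subsubsection*{The case of odd $n\geq5$ and $\Lambda\ne0$}
Let $\epsilon$ be the sign of $\kappa$. Choose signs $\delta$ and $\varepsilon_i$ that complete $\epsilon$ to the signature $(p,q)$. Set
\[
h=\delta\,dy^2+\sum_{i=1}^{n-2}\varepsilon_ie^{2a_i(y)}dx_i^2,\qquad a_1=b+\varphi,\quad a_2=b-\varphi,\quad a_i=b\ \ (i\ge3),
\]
where
\[
b'=\Big(1+\frac{2t^2e^{-2(n-2)b}}{(n-2)(n-3)}\Big)^{1/2},\quad b(0)=0,\qquad \varphi'=t\,e^{-(n-2)b},\quad\varphi(0)=s .
\]
The eigenvalues of the Ricci tensor of $h$ are $-\delta(a_i''+a_i'\sum_ja_j')$ and $-\delta\sum_j(a_j''+a_j'^2)$. Using $b''=(n-2)(1-b'^2)$, they all equal $-\delta(n-2)$. So $h$ is Einstein. The standard warped product
\[
g=\epsilon\,dz^2+\big(1+\tfrac14\epsilon\delta z^2\big)^2h,\qquad \sigma=|\kappa|^{1/2}z,
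\]
is then a smooth almost Einstein family with $|I|^2=\kappa$, of the form \eqref{ansatz}. At $t=0$ we have $b=y$ and $\psi'=e^{-(n-2)y}$, so
\[
g_+^{-1}(d\chi_1,d\psi)\,dv_{g_+}=\delta\,|\kappa|^{1-n/2}\,\chi_1'(y)\,z^{2-n}\big(1+\tfrac14\epsilon\delta z^2\big)^{n-3}dz\,dy\,dx .
\]
For odd $n$, the coefficient of $z^{n-3}$ in $(1+\frac14\epsilon\delta z^2)^{n-3}$ is
\[
\binom{n-3}{(n-3)/2}\Big(\frac{\epsilon\delta}4\Big)^{(n-3)/2}\ne0 .
\]
By Lemma \ref{lemres}, no regular Lagrangian realizes this family. This proves Theorem \ref{main2}. \qed

\medskip
For even $n$ the last coefficient vanishes, as Theorem \ref{main1} requires. The negative half of Theorem \ref{main2} concerns Lagrangians that are equivalent to $L_{EH}$ in the sense of (R2). It does not exclude exact terms involving $\log\sigma$. Nor does it exclude functionals adapted to a smaller class of solutions, such as those whose null infinity has spherical cuts.

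\end{document}
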